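\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\kb}{\overline k}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Picq}{\operatorname{Pic}_{qua}}
\newcommand{\DM}{\operatorname{DM}_{gm}}
\newcommand{\Chow}{\operatorname{Chow}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exa}[prop]{Example}

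\begin{document}

\title{Quadratic forms as invertible Chow motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be a field of characteristic zero containing $\sqrt{-7}$. To every quadratic form over $k$ we attach an invertible Chow motive with $\Z/2$-coefficients, and we prove that it determines the form. Thus the Grothendieck--Witt ring embeds, as a set, into the Picard group of Chow motives, and even into that of numerical motives. We also construct invertible mixed motives from genus one curves with complex multiplication and find all the relations among them. They are independent of the affine quadrics and of all invertible Chow motives.
\end{abstract}

\section{Introduction}

Affine quadrics are the standard source of invertible motives. Following the work of Hu \cite{Hu}, Bachmann \cite{B} proved that the reduced motive of $A_q=\{q=1\}$ is invertible in $\DM(k;\Z/2)$. Bachmann and Vishik \cite{BV} showed that it determines $q$. Vishik \cite{V1} described the subgroup $\Picq$ generated by these objects and proposed to study the whole Picard group by localization.

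The elements of $\Picq$ are locally Tate. For each extension $F/k$ they become Tate motives once the anisotropic varieties over $F$ are annihilated, and all the information lies in the way the bidegree varies with $F$. These isotropic localizations were developed in \cite{V2}. De Clercq and Tanania \cite{DT} proved that they separate the invertible objects of a large category containing the projective homogeneous varieties of inner type. The local objects there are again Tate. Invertible \emph{pure} motives attached to quadratic forms were found by Lavrenov and Sechin \cite{LS} in Morava K-theory $K(n)$, where they record a class in $I^{n+1}/I^{n+2}$.

We show that pure invariants of quadratic forms exist already among Chow motives, and that they record the entire form. Suppose that $\sqrt{-7}\in k$. From the cyclic cover $w^7=1-q(x)$ of the complement of $A_q$ we cut out a Chow motive $N(q)$ with $\Z/2$-coefficients. It is invertible (Theorem \ref{inverse} and Proposition \ref{descent}), and it is a form of a Tate motive if $\dim q$ is even. Our main result, Theorem \ref{main}, says that
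$$
N(q)\cong N(p)\quad\Longleftrightarrow\quad q\cong p .
$$
So $GW(k)$ embeds into $\Pic(\Chow(k;\Z/2))$. The embedding survives modulo numerical equivalence (Corollary \ref{numerical}). In particular, the single isotropic category of $k$ distinguishes all quadratic forms over $k$ through its Picard group, although every anisotropic quadric vanishes in it.

The invertibility is a motivic version of the formula for the absolute value of a Jacobi sum. It comes from the similitude behind the Steinberg relation. The form is recovered with algebraic cobordism: an isomorphism $N(q)\cong N(p)$ for $q\not\cong p$ would make the difference of the two rulings of an anisotropic Pfister quadric a rational class.

In Section \ref{curves} we show that $\Picq$ and the invertible Chow motives together still do not generate the Picard group in general. A suitable torsor under an elliptic curve with complex multiplication has a binary summand in its motive, and the reduced version of this summand is invertible. Theorem \ref{relations} gives all the relations among these objects.

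We do not compute the whole Picard group, and we do not determine the multiplicative relations among the $N(q)$.

\section{Cyclic covers branched along affine quadrics}

\subsection{Conventions and a vanishing lemma}

All fields have characteristic zero and all quadratic forms are non-degenerate. We write $T$ for the unit motive, $\{i\}$ for the twist $(i)[2i]$, and $\HH$ for the hyperbolic plane. Chow motives are covariant and form a full subcategory of $\DM$. The motive with compact support is denoted by $M^c$, see \cite{Vo}.

Let $\Omega_*$ be algebraic cobordism \cite{LM}. It satisfies homotopy invariance and right exact localization. The ring $\LL=\Omega_*(k)$ is torsion-free and independent of $k$, and $\Omega_*(X)/\LL_{>0}\Omega_*(X)=\CH_*(X)$. For smooth connected $X$, an element of $\Omega^0(X)$ vanishing at the generic point is nilpotent.

Let $\Lambda=\Z_2[\zeta_7]$. This is the unramified cubic extension of $\Z_2$, and $\Lambda/2=\F_8$. Until Subsection \ref{sub-descent} we assume that $k$ contains the group $\mu_7$ of seventh roots of unity, and we use $\Lambda$-coefficients. The letter $\chi$ stands for a non-trivial character $\mu_7\to\Lambda^\times$. The corresponding idempotent is $e_\chi$, and its image is marked by the superscript $\chi$.

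Call a $\mu_7$-variety \emph{negligible} if it has a finite invariant stratification such that, on each stratum, the action factors through an action of $\Gm$.

\begin{lem}\label{vanish}
If $\Gm$ acts on $X$, then $k^\times$ acts trivially on $\Omega_*(X)$. If $X$ is negligible, then $M^c(X)^\chi$, $\Omega_*(X)^\chi$ and $\CH_*(X)^\chi$ vanish.
\end{lem}

\begin{proof}
Let $\Gm$ act on $X$. The automorphism $(\lambda,x)\mapsto(\lambda,\lambda^{-1}x)$ of $\Gm\times X$ turns the diagonal action into the action on the first factor. The pull-back $\Omega_*(X)\to\Omega_{*+1}(\Gm\times X)$ is an isomorphism, by localization and homotopy invariance. Hence the action on the first factor is trivial on cobordism. So is the diagonal action, and therefore so is the action on $\Omega_*(X)$.

Localization for $0\in\A^1$ shows that $\mu_7$ acts trivially on $M^c(\Gm)=T\{1\}\oplus T[1]$. The same automorphism now gives
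$$
M^c(\Gm)\otimes M^c(X)^\chi\cong M^c(\Gm)^\chi\otimes M^c(X)=0 ,
$$
so $M^c(X)^\chi=0$. The case of a general negligible variety follows by localization.
\end{proof}

\subsection{Purity}

Let $q$ and $p$ be forms on the spaces $V$ and $V'$. Consider the smooth variety
$$
Z(q,p)=\{(w,x,y)\in\Gm\times V\times V'\;:\;w^7(1-q(x))=1-p(y)\},
$$
with $\mu_7$ acting on $w$. For $V=0$ we get the \'etale cover $Z(p)=\{w^7=1-p(y)\}$ of $V'\setminus A_p$. Put
$$
N_\chi(p)=M^c(Z(p))^\chi .
$$

\begin{lem}\label{basic}
We have $N_\chi(0)=T$ and $N_\chi(p\perp\HH)\cong N_\chi(p)\{1\}$. Moreover,
$$
M^c(Z(q,p))^\chi\cong N_{\chi^{-1}}(q)\otimes N_\chi(p).
$$
\end{lem}

\begin{proof}
The variety $Z(0)$ is $\mu_7$. In $Z(p\perp\HH)=\{w^7=1-p(y)-ab\}$ the locus $a\neq0$ is $\Gm\times V'\times\Gm$, which is negligible. Its complement is $Z(p)\times\A^1$.

In $Z(q,p)$ the locus $q(x)=1$ is $\Gm\times A_q\times A_p$, which is negligible. Its complement is the quotient of $Z(q)\times Z(p)$ by the free diagonal action of $\mu_7$, through the map $(w_1,x;w_2,y)\mapsto(w_2/w_1,x,y)$. Since $7$ is invertible in $\Lambda$, the last formula follows.
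\end{proof}

\begin{prop}\label{compact}
There is an equivariant open embedding of $Z(q,p)$ into a smooth projective $\mu_7$-variety $X(q,p)$ with negligible complement. In particular, $M^c(Z(q,p))^\chi=M(X(q,p))^\chi$ is a Chow motive.
\end{prop}

\begin{proof}
We may assume that $V\oplus V'\neq0$. Let $\mathcal Q\subset\PP^1\times\PP(k\oplus V\oplus V')$ be the hypersurface
$$
p(y)=(1-w^7)t^2+w^7q(x).
$$
It is reduced, and its part over $\Gm\subset\PP^1$ is a smooth variety. This part is the union of $Z(q,p)$ and the divisor $t=0$. The divisor is negligible, because it is preserved by the action
\begin{equation}\label{action}
\lambda\cdot(w,t,x,y)=(\lambda^2w,\;t,\;\lambda^{-7}x,\;y),\qquad\lambda\in\Gm .
\end{equation}

Let $X(q,p)\to\mathcal Q$ be the resolution of singularities which is functorial for smooth morphisms \cite[Ch.~3]{K}. It is projective, it is an isomorphism over the smooth locus, and actions of algebraic groups lift to it. We have to check that its fibres over $w=0$ and $w=\infty$ are negligible.

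The curve $\{s^2=1-w^7,\ s\neq0,-1\}$ is a $\mu_7$-equivariant \'etale neighbourhood of $w=0$. Over it, replacing $st$ by $t$ identifies $\mathcal Q$ equivariantly with the pull-back of the hypersurface $p(y)=t^2+w^7q(x)$. By functoriality, the two resolutions have isomorphic fibres over $0$, as $\mu_7$-varieties. The second hypersurface is preserved by (\ref{action}), so this fibre is negligible. Exchanging $q$ with $p$ and $w$ with $w^{-1}$ gives the result at $\infty$.
\end{proof}

\subsection{Invertibility}

\begin{thm}\label{inverse}
If $\dim q=n$, then $N_{\chi^{-1}}(q)\otimes N_\chi(q)\cong T\{n\}$.
\end{thm}

\begin{proof}
Assume $n\geq1$ and put $u=w^7$. Inside $\Gm\times V\times V$ consider
$$
Z=Z(q,q)=\{q(y)-uq(x)=1-u\},\qquad Z'=\{q(y)-uq(x)=1\}.
$$
The variety $Z'$ is negligible, by (\ref{action}). We have the identity
\begin{equation}\label{steinberg}
q(y+ux)-u\,q(x+y)=(1-u)\bigl(q(y)-uq(x)\bigr).
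\end{equation}
So $(x,y)\mapsto(x+y,\,y+ux)$ defines an equivariant isomorphism from the part $u\neq1$ of $Z'$ to the part $u\neq1$ of $Z$.

Let $\psi=q\perp-q$, and let $C_\psi=\{\psi=0\}$ be its affine cone. The locus $u=1$ is $\mu_7\times C_\psi$ in $Z$ and $\mu_7\times A_\psi$ in $Z'$. The two localization triangles combine into a distinguished triangle
$$
M^c(C_\psi)\to M^c(Z)^\chi\to M^c(A_\psi)[1]\to M^c(C_\psi)[1].
$$
The form $\psi$ is hyperbolic, say $\psi=\sum_{i=1}^na_ib_i$. Over the set $a\neq0$, both $C_\psi$ and $A_\psi$ are affine bundles of rank $n-1$. Over $a=0$ the first is $\A^n$ and the second is empty. Therefore $M^c(Z)^\chi$ lies in the triangulated subcategory generated by Tate motives, and its class in the Grothendieck group of this subcategory is $[T\{n\}]$.

The Chow weight structure \cite{Bo} restricts to this subcategory. Its heart there consists of the finite sums of the $T\{i\}$, and the classes $[T\{i\}]$ form a basis of the Grothendieck group. By Proposition \ref{compact}, $M^c(Z)^\chi$ has weight zero. Hence it is isomorphic to $T\{n\}$. Now apply Lemma \ref{basic}.
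\end{proof}

\subsection{Descent to $\Z/2$-coefficients}\label{sub-descent}

Now assume only that $\sqrt{-7}\in k$, and put $k'=k(\mu_7)$. The group $\operatorname{Gal}(k'/k)$ has order $1$ or $3$, and it acts on $\mu_7$ by powers of the squaring map. Fix $\chi$, and let $X=X(0,q)$. This variety is defined over $k$.

The group $\mu_7^3\rtimes\Z/3$ acts on $X^3_{k'}$, with $\Z/3$ permuting the factors cyclically. The set of three characters
$$
(\chi^a,\chi^{2a},\chi^{4a}),\qquad a=1,2,4,
$$
of $\mu_7^3$ is stable under cyclic permutation and under squaring. Let $e$ be the sum of their idempotents, multiplied by the averaging idempotent of $\Z/3$. Then $e$ is an idempotent finite correspondence. It is fixed by the Frobenius automorphism of $\Lambda$ and by $\operatorname{Gal}(k'/k)$. So it has coefficients in $\Z_2$ and is defined over $k$.

\begin{defi}
$N(q)\in\Chow(k;\Z/2)$ is the summand of $M(X^3)$ given by $e$.
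\end{defi}

Over $k'$, and with $\F_8$-coefficients, the three eigenspaces are permuted simply transitively by $\Z/3$. Hence in $\Chow(k';\F_8)$ we have
\begin{equation}\label{triple}
N(q)\cong N_\chi(q)\otimes N_{\chi^2}(q)\otimes N_{\chi^4}(q).
\end{equation}

\begin{prop}\label{descent}
The motive $N(q)$ is invertible, $N(0)=T$, and $N(q\perp\HH)\cong N(q)\{1\}$.
\end{prop}

\begin{proof}
Since $[k':k]$ is odd, the morphisms between two objects of $\Chow(k;\Z/2)$ are the morphisms in $\Chow(k';\F_8)$ invariant under $\operatorname{Gal}(k'/k)\times\operatorname{Gal}(\F_8/\F_2)$. Thus extension of scalars detects isomorphisms. Applied to the coevaluation map, this shows that it detects invertibility.

It is also injective on the Picard group. Indeed, if $N$ becomes isomorphic to $T$, then $\Hom(T,N_{k'})=\Z/2$, and the non-zero element is an invariant isomorphism. The claims now follow from (\ref{triple}), Theorem \ref{inverse} and Lemma \ref{basic}.
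\end{proof}

\section{Recovering the form}

\subsection{A non-rational cobordism class}

In this section cobordism has $\Lambda$-coefficients, and we write $\LL$ for $\LL\otimes\Lambda$. A class over $\kb$ is \emph{rational} if it comes from $k$. On a smooth projective variety, $\langle\,,\rangle$ denotes the $\LL$-valued intersection pairing.

Let $Q$ be the projective quadric of an anisotropic $r$-fold Pfister form, $r\geq1$. Its dimension is $2b$, where $b=2^{r-1}-1$. Let $h$ be the hyperplane class. Over $\kb$, let $l_i$ be the class of an $i$-plane for $i<b$, and let $l,l'$ be the classes of $b$-planes from the two rulings. The module $\Omega_*(Q_{\kb})$ has the $\LL$-basis
\begin{equation}\label{basis}
h^i\ \ (0\leq i<b),\qquad l_i\ \ (0\leq i<b),\qquad l+l',\qquad l .
\end{equation}
The pairing on it is perfect, and the K\"unneth formula holds for the powers of $Q_{\kb}$. Put
$$
\delta=l-l' .
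$$
A reflection changes the sign of $\delta$ and fixes all the elements of (\ref{basis}) except the last. So $\delta$ is orthogonal to these elements, while $\langle\delta,l\rangle=\pm1$.

\begin{prop}\label{irrational}
The class $\delta\times\delta\times\delta\in\Omega_*(Q^3_{\kb})$ is not rational.
\end{prop}

\begin{proof}
If $r=1$, Galois conjugation changes the sign of this class. Let $r\geq2$, so that $b$ is odd. Then $Q$ splits over a quadratic extension, whose Galois group fixes the basis (\ref{basis}). By transfer, every class divisible by $2$ is rational.

\emph{Step 1: $\delta$ is not rational.} The argument is a variant of Rost's degree formula. Let $Y\subset Q$ be a smooth linear section of dimension $b$. If $\delta$ is rational, there is $y\in\Omega_b(Q)$ with $y_{\kb}=\delta+h^b-2l$. The image of $y$ in $\CH_b(Q_{\kb})$ is zero, and its push-forward to the point is $[Y]-2[\PP^b]$.

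The quadric $Y$ is a Pfister neighbour, so it has a point over $k(Q)$. Choose a smooth projective $\widetilde Q$ with a birational morphism $\varphi:\widetilde Q\to Q$ and a morphism $g:\widetilde Q\to Y$. The element $\varphi_*(1)\in\Omega^0(Q)$ is invertible. Put
$$
y'=g_*\varphi^*\bigl(y\cdot\varphi_*(1)^{-1}\bigr)\in\Omega_b(Y).
$$
By the projection formula, $y'$ and $y$ have the same push-forward to the point. The image of $y'$ in $\CH_b(Y)=\Lambda\cdot[Y]$ vanishes, since it does over $\kb$. Hence
$$
y'=\sum_jc_j\,[W_j\to Y],\qquad c_j\in\LL_{>0},\quad\dim W_j<b .
$$

Let $s_b:\LL_b\to\Lambda$ be the characteristic number given by the $b$-th power sum of the Chern roots of the tangent bundle. It vanishes on decomposable elements. All its values are even, because $b+1$ is a power of $2$. By Springer's theorem, the $W_j$ of dimension zero have even degree. So $s_b([Y]-2[\PP^b])$ is divisible by $4$. But
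$$
s_b([Y]-2[\PP^b])=2(b+2-2^b)-2(b+1)=2-2^{b+1},
$$
which is a contradiction.

\emph{Step 2: reduction to one factor.} The quadric $Q$ splits over $k(Q)$. So there is $\rho\in\Omega^b(Q\times Q)$ whose restriction to the generic fibre of the first projection is the class of a $b$-plane. The element
$$
v=(pr_1)_*\bigl(\rho_{\kb}\cdot(1\times\delta)\bigr)\in\Omega^0(Q_{\kb})
$$
equals $\pm1$ at the generic point.

Write $v$ as a polynomial in $h$ over $\LL$ plus a linear combination of $l$ and the $l_i$. We have $l_i^2=0$ for reasons of dimension, and $l^2=0$ since $b$ is odd. Thus $v^2$ is congruent modulo $2$ to a polynomial in $h$, and so it is rational. As $v^2-1$ is nilpotent, $v^{-2}$ is rational too. Finally,
$$
(pr_1)_*\bigl(pr_{12}^*\rho_{\kb}\cdot pr_{13}^*\rho_{\kb}\cdot(\delta\times\delta\times\delta)\bigr)=\delta\cdot v^2 .
$$
So the rationality of $\delta\times\delta\times\delta$ would imply that of $\delta$.
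\end{proof}

\subsection{The embedding of the Grothendieck--Witt ring}

\begin{thm}\label{main}
Let $k$ be a field of characteristic zero containing $\sqrt{-7}$. Then $N(q)\cong N(p)$ if and only if $q\cong p$. Consequently, the rule $q-j\HH\mapsto N(q)\{-j\}$ defines an injective map
$$
GW(k)\hookrightarrow\Pic(\Chow(k;\Z/2)).
$$
\end{thm}

\begin{proof}
The second assertion follows from the first and Proposition \ref{descent}. Suppose that $N(q)\cong N(p)$. By Springer's theorem we may replace $k$ by $k'$.

\emph{Step 1: the dimensions agree.} Let $n=\dim q$. Over $\kb$, the motive $N_\chi(q)$ is $T\{n/2\}$ or $N_\chi(\langle1\rangle)\{(n-1)/2\}$, according to the parity of $n$. Here $N_\chi(\langle1\rangle)$ is the $\chi$-part of the motive of a connected curve, so its \'etale realization lies in degree $1$. By (\ref{triple}), the realization of $N(q)$ lies in degree $3n$. It is non-zero because $N(q)$ is invertible. Hence $\dim p=n$.

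Suppose that $\psi=p\perp-q$ is not hyperbolic. By Knebusch's theory of generic splitting \cite[\S25]{EKM}, we can extend the base field so that
$$
\psi\cong\pi\perp s\HH ,
$$
where $\pi$ is anisotropic and similar to an $r$-fold Pfister form, $r\geq1$. Let $Q$ be the quadric of $\pi$. In the notation above, $n=b+s+1$. We shall prove that $\delta\times\delta\times\delta$ is rational, contrary to Proposition \ref{irrational}.

\emph{Step 2: a class on $Q^3$.} Put $Z=Z(q,p)$ and $X=X(q,p)$. Let $\varepsilon=e_\chi\times e_{\chi^2}\times e_{\chi^4}$. By Lemma \ref{basic}, Theorem \ref{inverse} and (\ref{triple}), the summand of $M(X^3)$ cut out by $\varepsilon$ is, with $\F_8$-coefficients,
$$
N(q)^{-1}\otimes N(p)\{3n\}\cong T\{3n\}.
$$
The projection to this summand is an element $a\in\CH^{3n}(X^3)\otimes\F_8$. Lift it to $\alpha\in\Omega^{3n}(X^3)$. After applying the transpose of $\varepsilon$, we may assume that $\langle\alpha,c\rangle=\langle\alpha,\varepsilon c\rangle$ for all $c$ over all field extensions.

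The fibre of $X$ over $w=1$ is the projective closure of the cone $C_\psi$. It contains the closure of $C_\pi\times\A^s$, where $\A^s$ is a maximal isotropic subspace of $s\HH$. Let $f:P\to Q$ be the projective completion of the vector bundle $\OO(-1)\oplus\OO^s$, and let $g:P\to X$ be its natural map onto this closure. We obtain a correspondence
$$
\gamma=g_*f^*:\Omega_i(Q)\to\Omega_{i+s+1}(X).
$$
Put $z=(f^{\times3})_*(g^{\times3})^*\alpha\in\Omega^{3b}(Q^3)$. For $c_1,c_2,c_3\in\Omega_*(Q_{\kb})$ we have
\begin{equation}\label{pairing}
\langle z_{\kb},\,c_1\times c_2\times c_3\rangle=\langle\alpha_{\kb},\;e_\chi\gamma(c_1)\times e_{\chi^2}\gamma(c_2)\times e_{\chi^4}\gamma(c_3)\rangle .
\end{equation}

In the next two steps we work over $\kb$, and $\chi$ may be any non-trivial character. Write $p=y_1^2+p'$, and let $\sigma$ be the reflection $y_1\mapsto-y_1$. It acts on $Z$, commutes with $\mu_7$, and preserves the fibre $C_\psi$ over $w=1$.

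\emph{Step 3: if $c\in\Omega_*(Q_{\kb})$ is fixed by a reflection, then $e_\chi\gamma(c)$ is torsion.} The complement $X\setminus Z$ is negligible, so $\Omega_*(X)^\chi=\Omega_*(Z)^\chi$. The restriction of $\gamma(c)$ to $Z$ is the push-forward of a class on $C_\psi$, and that class is fixed by a reflection of $\psi$. The group $SO(\psi)(\kb)$ is generated by its tori, so it acts trivially on $\Omega_*(C_\psi)$ by Lemma \ref{vanish}. Hence the class is fixed by $\sigma$.

The quotient $Z/\sigma$ is $\Gm\times\A^{2n-1}$, which is negligible. So the $\sigma$-invariant part of $\CH_*(Z)^\chi\otimes\mathbb Q$ vanishes. By the graded Nakayama lemma, the $\sigma$-invariant part of $\Omega_*(Z)^\chi\otimes\mathbb Q$ vanishes as well. This proves the claim.

\emph{Step 4: $e_\chi\gamma(l)$ generates $\CH_n(X)^\chi\otimes\F_8$.} Over $\kb$ we have $p\cong q$, so this space is one-dimensional by Theorem \ref{inverse}. It equals $\CH_n(Z)^\chi\otimes\F_8$. By (\ref{steinberg}), the part $w^7\neq1$ of $Z$ is an open subset of a negligible variety. The $\chi$-part of its Chow group is therefore zero, and our space is generated by the image of $\CH_n(C_\psi)$.

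The restriction of $\gamma(l)$ to $Z$ is the class of a maximal isotropic subspace $\Pi\subset C_\psi$. The group $\CH_n(C_\psi)$ is generated by $[\Pi]$ and $\sigma[\Pi]$, which represent the two rulings. If the image of $[\Pi]$ were zero, that of $\sigma[\Pi]$ would be zero too. This proves the claim.

\emph{Conclusion.} The ring $\LL$ is torsion-free. So, by Step 3, the pairing (\ref{pairing}) vanishes on all products of elements of (\ref{basis}) other than $l\times l\times l$. By Step 4 and the choice of $a$, its value on $l\times l\times l$ is an element of $\Lambda$ which is non-zero modulo $2$. Hence $z_{\kb}$ is a unit multiple of $\delta\times\delta\times\delta$, and the latter class is rational.
\end{proof}

Let $\Num(k;\Z/2)$ be the category of Chow motives with $\Z/2$-coefficients modulo numerical equivalence.

\begin{cor}\label{numerical}
The map $\Pic(\Chow(k;\Z/2))\to\Pic(\Num(k;\Z/2))$ is injective. So the numerical motive of $N(q)$ determines $q$, and so does its isotropic motive.
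\end{cor}

\begin{proof}
Suppose that an invertible Chow motive $N$ is numerically isomorphic to $T$. Lifting the isomorphism and its inverse gives maps $T\to N\to T$ with composite $1\in\End(T)=\Z/2$. Since $\End(N)=\Z/2$, they are mutually inverse.

The morphisms of isotropic Chow motives are cycles modulo those coming from varieties with no closed point of odd degree \cite{V2}. Such cycles are numerically trivial. So the functor to numerical motives factors through the isotropic ones.
\end{proof}

\section{Invertible motives from genus one curves}\label{curves}

In this section $k$ is any field of characteristic zero, and the coefficients are $\Z/2$. Let $E/k$ be an elliptic curve such that $\OO=\End_k(E)$ is the ring of integers of an imaginary quadratic field in which $2$ splits. If $\sqrt{-7}\in k$, there is such a curve with $\OO=\Z[(1+\sqrt{-7})/2]$. The same kind of splitting is used in \cite{HN} to decompose torsion motives of Enriques surfaces.

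Let $\pp,\overline\pp$ be the two primes above $2$. In the decomposition $M(E)=T\oplus h_1(E)\oplus T\{1\}$ we have $\End(h_1(E))=\OO/\pp\times\OO/\overline\pp$. Accordingly, $h_1(E)=L_\pp\oplus L_{\overline\pp}$. The \'etale realization of each summand is a line in degree $1$.

\begin{lem}\label{halves}
$L_\pp\otimes L_{\overline\pp}\cong T\{1\}$.
\end{lem}

\begin{proof}
Let $\tau$ exchange the factors of $E\times E$. The endomorphism $1+\tau$ of $M(E\times E)$ factors through the motive of the symmetric square of $E$, which is $M(E)\oplus M(E)\{1\}$. Its diagonal component on $L_\pp\otimes L_{\overline\pp}$ is the identity. So $L_\pp\otimes L_{\overline\pp}$ is a summand of $M(E)\oplus M(E)\{1\}$.

This motive is a sum of twists of $T$, $L_\pp$ and $L_{\overline\pp}$, all of which have endomorphism ring $\Z/2$. By the Krull--Schmidt theorem, $L_\pp\otimes L_{\overline\pp}$ is a sum of some of them. Its realization is a line in degree $2$, and this leaves only $T\{1\}$.
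\end{proof}

Let $C$ be a torsor under $E$ whose class $[C]\in H^1(k,E)$ is killed by $\pp^r$ for some $r\geq1$. We call such torsors \emph{primary}, allowing $\pp$ to be either of the two primes. Choose $a\in\OO$ with $a\equiv1\bmod\pp^r$ and $a\equiv0\bmod\overline\pp$. Since $a[C]=[C]$, there is a morphism $f:C\to C$ with linear part $a$.

The ring of integral correspondences $\CH^1(C\times C)$ embeds into the same ring over $\kb$. Its action on the three summands of $M(C_{\kb})$ defines a map to $\Z\times\OO\times\Z$ with nilpotent kernel. So, with $\Z/2$-coefficients, $\End(M(C))$ has a nilpotent ideal of finite index. It follows that some power of $f_*$ is an idempotent. Let $R_C\subset M(C)$ be its image, and put
$$
e^C=\operatorname{Cone}(R_C\to T),
$$
where the map is induced by the structure morphism of $C$.

Suppose that $C$ has a point over $F$. Modulo a nilpotent ideal, $f_*$ is then the projector onto the summand $T\oplus L_\pp$ of $M(C_F)$. The point splits the map $(R_C)_F\to T$. Therefore
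\begin{equation}\label{split}
(R_C)_F\cong T\oplus L_\pp,\qquad(e^C)_F\cong L_\pp[1].
\end{equation}

\begin{prop}\label{eC}
The motive $e^C$ is invertible in $\DM(k;\Z/2)$. It depends only on the submodule $\OO\cdot[C]$ of $H^1(k,E)$, provided that this submodule is non-zero.
\end{prop}

\begin{proof}
We use \v Cech projectors, as in \cite[\S4]{V1}. Let $\mathcal X$ be the motive of the \v Cech simplicial scheme of $C$, and let $\widetilde{\mathcal X}=\operatorname{Cone}(\mathcal X\to T)$. Then $\widetilde{\mathcal X}$ annihilates the motive of every smooth variety mapping to $C$.

We claim that a geometric motive $K$ vanishes if $K\otimes\widetilde{\mathcal X}=0$ and $K_F=0$ whenever $C(F)\neq\emptyset$. Indeed, $K_{k(C)}=0$ gives $K\otimes M(U)=0$ for some dense open $U\subset C$. The Gysin triangle and the vanishing over the residue fields of $C\setminus U$ give $K\otimes M(C)=0$. Hence $K\otimes\mathcal X=0$, and the claim follows.

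Apply the claim to the cone of the coevaluation map of $e^C$. The first condition holds because $\widetilde{\mathcal X}$ annihilates $R_C$ and its dual. The second holds by (\ref{split}) and Lemma \ref{halves}. Thus $e^C$ is invertible.

If $\OO\cdot[C]=\OO\cdot[C']\neq0$, there are morphisms $C\to C'$ and $C'\to C$ with linear parts prime to $\pp$. The first induces a map $R_C\to R_{C'}$ over $T$. Over any field where $C$ has a point, this map is invertible modulo a nilpotent ideal, and so it is invertible. Both motives are annihilated by $\widetilde{\mathcal X}$. By the claim, the map is an isomorphism. For $C'=C$ this also shows that the choice of $f$ does not matter.
\end{proof}

Let $\TT\subset\Picq$ be the subgroup of the Tate motives $T(i)[j]$. Let $\mathcal C$ be the set of non-zero submodules of $H^1(k,E)$ generated by a primary torsor.

\begin{thm}\label{relations}
The natural homomorphism
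$$
\Picq/\TT\;\oplus\;\Pic(\Chow(k;\Z/2))/\langle T\{1\}\rangle\;\oplus\bigoplus_{\OO\cdot[C]\in\mathcal C}\Z\cdot e^C\;\longrightarrow\;\Pic(\DM(k;\Z/2))/\TT
$$
is injective.
\end{thm}

\begin{proof}
The weight complex functor \cite{Bo} is monoidal \cite{A}. So every extension $F/k$ gives a tensor triangulated functor
$$
\nu_F:\DM(k;\Z/2)\to K^b(\Num(F;\Z/2)).
$$
It annihilates the smooth projective varieties having no closed point of odd degree over $F$. It sends a projective quadric to a sum of Tate motives determined by its dimension and its Witt index over $F$. So it sends each element of $\Picq$ to a Tate motive, whose bidegree is determined by Witt indices over $F$ as in \cite[\S3.2]{V1}.

A primary torsor with a point of odd degree is trivial. Together with (\ref{split}), this gives $\nu_F(e^C)=L_\pp[1]$ if $C(F)\neq\emptyset$, and $\nu_F(e^C)=T$ otherwise. Hence every element $x$ of the group generated by our three families satisfies $\nu_F(x)\cong D[w_F(x)]$, for an invertible numerical motive $D$ and a unique integer $w_F(x)$. The function $w_F$ is additive and vanishes on Chow motives.

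Consider a relation $x\cdot N\cdot\prod_i(e^{C_i})^{m_i}=1$. Here $x\in\Picq$, the motive $N$ is an invertible Chow motive, the submodules $\OO\cdot[C_i]\in\mathcal C$ are distinct, and all $m_i$ are non-zero.

By repeatedly adjoining function fields of quadrics of positive dimension, construct $F/k$ over which all forms of dimension at least $3$ are isotropic. A rational map from such a quadric to a genus one curve is constant. So $H^1(k,E)\to H^1(F,E)$ is injective.

Suppose that the product over $i$ is not empty. Choose $i$ such that $\OO\cdot[C_i]$ is minimal for inclusion, and put $F'=F(C_i)$. The curve $C_j$ has an $F'$-point exactly when there is a morphism $(C_i)_F\to(C_j)_F$, that is, when $[C_j]\in\OO\cdot[C_i]$. This happens only for $j=i$. Since $F$ is algebraically closed in $F'$, anisotropic forms over $F$, which have dimension at most $2$, stay anisotropic over $F'$. Thus $w_{F'}(x)=w_F(x)$. Applying $w_{F'}-w_F$ to the relation gives $m_i=0$, a contradiction.

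So the relation reads $x\cdot N=1$. Then $\nu_k(N)$ is a Tate motive. The first assertion of Corollary \ref{numerical}, whose proof works over any field, shows that $N$ is a power of $T\{1\}$. Hence $x\in\TT$.
\end{proof}

\begin{exa}
Let $k=\mathbb C(t)$, and let $E$ be the constant curve with $\OO=\Z[(1+\sqrt{-7})/2]$. The group $E(k)=E(\mathbb C)$ is divisible, so the $\pp$-torsion of $H^1(k,E)$ is $k^\times/k^{\times2}$. Therefore the quotient of $\Pic(\DM(k;\Z/2))$ by $\Picq$ and all invertible Chow motives contains a free abelian group of continuum rank.
\end{exa}

\begin{thebibliography}{99}

\bibitem{A} K.~Aoki, \emph{The weight complex functor is symmetric monoidal}, Adv. Math. 368 (2020).

\bibitem{B} T.~Bachmann, \emph{On the invertibility of motives of affine quadrics}, Doc. Math. 22 (2017), 363--395.

\bibitem{BV} T.~Bachmann, A.~Vishik, \emph{Motivic equivalence of affine quadrics}, Math. Ann. 371 (2018), 741--751.

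\bibitem{Bo} M.~Bondarko, \emph{Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory 6 (2010), 387--504.

\bibitem{DT} C.~De Clercq, F.~Tanania, \emph{Isotropic localizations of mixed initial motives}, arXiv:2609.37862.

\bibitem{EKM} R.~Elman, N.~Karpenko, A.~Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, AMS Colloquium Publications 56, 2008.

\bibitem{Hu} P.~Hu, \emph{On the Picard group of the stable $\A^1$-homotopy category}, Topology 44 (2005), 609--640.

\bibitem{HN} J.~Huryn, W.~C.~Newman, \emph{On the torsion in the Chow motive of an Enriques surface}, arXiv:2609.04360.

\bibitem{K} J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Annals of Mathematics Studies 166, 2007.

\bibitem{LS} A.~Lavrenov, P.~Sechin, \emph{Invertible Morava motives in quadrics}, arXiv:2504.20029.

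\bibitem{LM} M.~Levine, F.~Morel, \emph{Algebraic cobordism}, Springer, 2007.

\bibitem{V1} A.~Vishik, \emph{Affine quadrics and the Picard group of the motivic category}, arXiv:1802.06112.

\bibitem{V2} A.~Vishik, \emph{Isotropic motives}, J. Inst. Math. Jussieu 21 (2022), 1271--1330.

\bibitem{Vo} V.~Voevodsky, \emph{Triangulated categories of motives over a field}, in: Cycles, transfers, and motivic homology theories, Annals of Mathematics Studies 143, 2000, 188--238.

\end{thebibliography}

\end{document}
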